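# Exact limits of nonparametric methods controlling the false discovery proportion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many multiple testing methods choose their threshold by comparing the observed statistics with reflected, sign-flipped or permuted ones. Several powerful methods of this kind have finite-sample guarantees only when the statistics of the true hypotheses are independent of the others. Simulations have suggested that this assumption is superfluous. We show that it is needed, and we determine exactly what can be achieved without it. A recent method for controlling the median of the false discovery proportion (FDP) can have an FDP near 1 with probability near 1, even for positively correlated normal statistics with unit variances. Our main result covers all methods, all finite groups of transformations and all confidence levels. Given a family of models and a desired rejection region in each, it provides a formula for the smallest FDP bound that can be guaranteed under arbitrary dependence while asymptotically making these rejections. The formula yields sharp limits on adaptation to unknown sparsity and unknown noise. We also find the exact worst-case error of choosing a threshold from resampled counts, which leads to simple valid methods.

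*Keywords:* adaptation, false discovery exceedance, false discovery proportion, permutation, symmetry.

## 1 Introduction

Suppose that we test many hypotheses, and that the statistics of the true ones are jointly symmetric about their means. For a fixed $t$, the number of statistics below $-t$ is then a 50% confidence bound for the number of false positives above $t$. Permutations and sign flips give similar bounds at higher confidence. These bounds need no knowledge of the noise distribution or the dependence structure.

In practice we do not want to fix $t$. We want to lower it until the estimated FDP reaches a target $\gamma$, so that the threshold adapts to the amount of signal. This paper determines how much of this adaptivity is compatible with validity under arbitrary dependence.

### 1.1 Existing approaches

False discovery exceedance control means ensuring that $\mathbb P(FDP>\gamma)\le\alpha$. For $\alpha=1/2$ this is control of the median of the FDP. Korn et al. (2004) and Romano and Wolf (2007) proposed resampling methods for this purpose. Delattre and Roquain (2015) showed that the underlying heuristic can fail, and proposed corrections.

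Hemerik (2025a) controls the median with a step-down version of the threshold of Barber and Candès (2015). We call this the *mirror method*. Hemerik (2025b) gives a related method for general groups. In both papers, the finite-sample proof restricts the dependence between the true and the false hypotheses, and no simulation was found in which this restriction was needed.

No such restriction is needed for a fixed threshold (Hemerik and Goeman, 2018), or for confidence envelopes with a prespecified shape (Hemerik et al., 2019, 2024; Blanchard et al., 2020). The power of those methods depends on that prior choice. Admissible methods are closed testing procedures (Goeman et al., 2021), but this does not say how much power is attainable.

For independent statistics, Arias-Castro and Chen (2017) showed that symmetry suffices to reach the oracle recovery boundary under unknown generalized Gaussian noise. Roquain and Verzelen (2022) proved lower bounds for independent statistics with an unknown null distribution. Zhang (2026) gave dependent examples in which mirror thresholds fail to control the false discovery rate. For Gaussian statistics with known null distributions, Wei (2026) obtained FDP bounds under every correlation matrix.

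### 1.2 Contributions

Theorem 3.1 shows that symmetry alone does not make the mirror method valid, and that the failure can be complete.

Theorems 4.1 and 4.2 are the main results. They characterize the rejections that *any* valid method can make, through an explicit index $\Gamma$. The index measures how well the noise in one model can imitate the discoveries in another. FDP bounds below $\Gamma$ are impossible, and bounds above $\Gamma$ are attained.

Theorem 5.1 gives the exact worst-case error of every rule based on resampled counts. Theorems 6.2 and 6.3 give the sharp price of adaptation for arbitrary noise and for log-concave noise. In particular, the adaptivity found by Arias-Castro and Chen (2017) is lost, even on independent data, once validity under dependence is required.

### 1.3 Outline of this paper

Section 2 states the assumptions and Section 3 treats the mirror method. Section 4 contains the main theorems. Section 5 discusses finite-sample methods, and Section 6 derives consequences for power. All proofs are in the Appendix.

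## 2 Hypotheses and assumptions

Let $\mathcal N\subseteq\{1,\dots,m\}$ index the true hypotheses. A *method* is a possibly randomized rule that returns a set $\mathcal R$ of rejections. Its FDP is $|\mathcal R\cap\mathcal N|/(|\mathcal R|\vee1)$. Throughout, $\alpha,\gamma\in(0,1)$.

We consider two settings. In the first, we observe statistics $T_1,\dots,T_m$ with means $\mu_j$, and we test $H_j:\mu_j\le0$. Other boundaries are handled by shifting the statistics.

**Assumption 1 (symmetry).** The vector $(T_j-\mu_j:j\in\mathcal N)$ has the same distribution as its negative.

In the second setting, hypothesis $j$ has a data column $X_j\in\mathbb R^n$. A finite group $\mathcal G$ with $B$ elements acts measurably on $\mathbb R^n$.

**Assumption 2 (invariance).** For every $g\in\mathcal G$, the arrays $(gX_j:j\in\mathcal N)$ and $(X_j:j\in\mathcal N)$ have the same distribution.

A *sign-flipping group* is a group of diagonal matrices with diagonal entries $\pm1$.

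A method is *$(\alpha,\gamma)$-valid* under an assumption if $\mathbb P(FDP>\gamma)\le\alpha$ for every $\mathcal N$ and every distribution satisfying that assumption. This is always a finite-sample requirement.

## 3 Failure of the mirror method

Write
$$R(t)=|\{j:T_j>t\}|,\qquad R^-(t)=|\{j:T_j<-t\}|,\qquad V(t)=|\{j\in\mathcal N:T_j>t\}|.$$
The mirror method rejects $H_j$ if $T_j>s^+$, where
$$s^+=\sup\big\{t\ge0:\ R^-(t)\wedge R(t)>\gamma\,(R(t)\vee1)\big\},\qquad \sup\emptyset=0 .$$
Hemerik (2025a, Theorem 5.1) proves median control under Assumption 1, provided that $(T_j:j\in\mathcal N)$ is independent of the other statistics.

**Example.** Let $\gamma=0.1$, let $Z$ be standard normal, and put
$$T_1=Z,\qquad T_2=T_3=-Z/2,\qquad T_4=\dots=T_{13}=0.1-Z .$$
Then $\mathcal N=\{1,2,3\}$. If $Z>0.1$, only $H_1$ is rejected and the FDP is 1. If $Z<0$, the ten false hypotheses carry the method past the negative value $T_1$. It then rejects $H_2,\dots,H_{13}$, and the FDP is $1/6$. Thus $\mathbb P(FDP>0.1)>0.96$.

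This example uses negative correlations and unequal variances. Neither is essential.

**Theorem 3.1.** *For every $\gamma,\varepsilon\in(0,1)$ there is a nonsingular multivariate normal vector $(T_1,\dots,T_m)$ such that:*

1. *all variances are 1, all correlations are positive and all means are nonnegative;*
2. *at most a fraction $\varepsilon$ of the hypotheses is true;*
3. *the mirror method satisfies $\mathbb P(FDP>1-\varepsilon)>1-\varepsilon$.*

For these distributions the Benjamini–Hochberg procedure does control the false discovery rate (Benjamini and Yekutieli, 2001). The theorem also applies to the single-step method of Hemerik (2025b) with $\alpha=1/2$ and the transformations $\pm\mathrm{id}$. On the event used in the proof, that method has the same threshold.

## 4 The exact limit for all methods

One might hope that another method is always valid and does as well as the mirror method on well-behaved data. We therefore require validity under arbitrary dependence, but evaluate power only under independence.

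Let $\Theta$ be a fixed finite set of *models*. In model $\theta$, the $m$ statistics or columns are i.i.d. with law $Q_\theta$. Typically $Q_\theta$ is a mixture of a null and an alternative law. Each model has a desired rejection region $A_\theta$, and we write $a_\theta=Q_\theta(A_\theta)$. The laws and regions may depend on $m$. We assume that $ma_\theta\to\infty$ as $m\to\infty$.

A sequence of methods *reproduces* these regions if, in every model $\theta$,
$$\big|\mathcal R\,\triangle\,\{j:X_j\in A_\theta\}\big|=o_{\mathbb P}(ma_\theta).$$
In the first setting, read $T_j$ for $X_j$. The models are *distinguishable* if some estimator satisfies $\mathbb P_\theta(\hat\theta=\theta)\to1$ for every $\theta$. Distinct laws that do not depend on $m$ are always distinguishable.

### 4.1 Median control under symmetry

Let $A_\theta=(t_\theta,\infty)$ with $t_\theta\ge0$. Define
$$\omega(\theta,\theta')=\frac1{a_\theta}\inf_{s\in[t_\theta,\infty]}\big\{Q_\theta(t_\theta,s]+Q_{\theta'}(-\infty,-s)\big\},$$
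$$\Gamma=\max_{\theta,\theta'\in\Theta}\ \min\{\omega(\theta,\theta'),\,\omega(\theta',\theta)\}. \tag{1}$$
Here $\omega(\theta,\theta')$ is the largest fraction of the discoveries in model $\theta$ that can be matched with negative statistics of model $\theta'$ that are at least as extreme.

**Theorem 4.1.** *Consider Assumption 1 and the index (1).*

*(i) If $\limsup_m\Gamma>\gamma$, then no sequence of $(1/2,\gamma)$-valid methods reproduces the regions.*

*(ii) If $\limsup_m\Gamma<\gamma$ and the models are distinguishable, then some sequence of $(1/2,\gamma)$-valid methods reproduces the regions.*

Suppose there is one model, with a density satisfying $q(x)\ge q(-x)$ for $x>0$. Then $\Gamma=Q(-\infty,-t)/Q(t,\infty)$, which is the population version of $R^-(t)/R(t)$. Thus the mirror estimate is exactly right for each such model separately.

The price of adaptation comes from the pairs $\theta\ne\theta'$. The data may look like model $\theta$, while the same data with reflected noise look like model $\theta'$. Median control forbids an error in both cases.

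### 4.2 General groups and confidence levels

Let $\nu$ be a $\sigma$-finite $\mathcal G$-invariant measure dominating all $Q_\theta$, for instance the sum of all their images under $\mathcal G$. Let $q_\theta$ be the densities. The regions $A_\theta$ may now be any Borel sets. Put
$$L=\lfloor\alpha B\rfloor+1 .$$
A *configuration* $c$ consists of $L$ pairs $(\theta_l,g_l)\in\Theta\times\mathcal G$ with distinct $g_1,\dots,g_L$. The models $\theta_l$ may repeat. Define
$$q_c(x)=\min_{l\le L}q_{\theta_l}(g_lx),\qquad \omega_l(c)=\frac1{a_{\theta_l}}\int_{\{x:\,g_lx\in A_{\theta_l}\}}q_c\,d\nu,$$
$$\Gamma=\max_c\ \min_{l\le L}\ \omega_l(c). \tag{2}$$
The function $q_c$ is the largest component that the $L$ models share after their transformations are undone. This whole component could consist of true hypotheses.

**Theorem 4.2.** *Consider Assumption 2 and the index (2).*

*(i) If $\limsup_m\Gamma>\gamma$, then no sequence of $(\alpha,\gamma)$-valid methods reproduces the regions.*

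*(ii) If $\limsup_m\Gamma<\gamma$ and the models are distinguishable, then some sequence of $(\alpha,\gamma)$-valid methods reproduces the regions.*

The lower bounds use a maximal coupling. As in Su (2018), the statistics of the false hypotheses respond to those of the true ones. The methods in parts (ii) are explicit. They select a model, check finitely many counts against it, and use its region if all checks succeed. They remain valid when no model is correct.

The theorems extend to continuous families.

**Corollary 4.3.** *Let $\Theta$ be a compact metric space, with laws and regions that do not depend on $m$, and with $a_\theta>0$. Suppose $\theta\mapsto Q_\theta$ is one-to-one and continuous in total variation, and $Q_\theta(A_\theta\triangle A_{\theta'})\to0$ as $\theta'\to\theta$. Then Theorems 4.1 and 4.2 hold with suprema in place of the maxima, and without the distinguishability condition.*

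## 5 Finite-sample methods based on counts

We now consider methods that need no list of models. Let $T_j=T(X_j)$ for a statistic $T$, and put $R_g(t)=|\{j:T(gX_j)>t\}|$.

A *count rule* is a finite set of integer triples $(a,v,u)$ with $a\ge1$ and $0\le v\le u$. For every triple and every $t$, it makes the following assertion:

> If fewer than $a$ transformations $g\neq\mathrm{id}$ have $R_g(t)>v$, then $V(t)\le u$.

The *cost* $W$ of the rule is the largest value of $\sum a$ over collections of its triples whose intervals $[v,u]$ are pairwise disjoint.

**Theorem 5.1.**

*(i) Under Assumption 2, a count rule makes a false assertion with probability at most $W/B$. The same holds under Assumption 1, with $B=2$ and $R^-$ as the only resampled count.*

*(ii) Let $\mathcal G$ be a sign-flipping group and $T$ the sample mean. For every count rule and all large $m$, some distribution satisfying Assumption 2 makes this probability equal to $\min(1,W/B)$.*

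The proof shows that the assertions of any count rule follow from $W$ comparisons of order statistics at prespecified ranks. For the median under symmetry we need $W=1$. Hence all intervals must contain one fixed integer $k$.

This gives a valid replacement for the mirror method. Choose in advance a number $r_0$ of rejections that we expect to reach, and put $k=\lfloor\gamma r_0\rfloor$. Let $t$ be the smallest nonnegative threshold with $R^-(t)\le k$. Reject $\{j:T_j>t\}$ if this set has at least $r_0$ elements, and otherwise reject nothing. By the rule $\{(1,k,k)\}$, this method is $(1/2,\gamma)$-valid under Assumption 1.

Taking $k=\lfloor\gamma m\rfloor$ shows that the unmodified mirror method always satisfies
$$\mathbb P\{V(s^+)\le\gamma m\}\ge1/2 .$$
Thus $\gamma m/R(s^+)$ is a 50% confidence bound for its FDP. The bound is close to $\gamma$ when nearly all hypotheses are rejected, as in the data analysis of Hemerik (2025a).

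## 6 Consequences for power

### 6.1 The normal model

Define the *mirror region* of a law $Q$ as $(t,\infty)$, where $t$ is the smallest nonnegative number with $Q(-\infty,-t)\le\gamma Q(t,\infty)$.

**Corollary 6.1.** *Let $\gamma<1/4$ and $\gamma'<\min\{\sqrt\gamma/2,\ 2\gamma/(1+\gamma)\}$. There are two laws of the form $\pi N(0,1)+(1-\pi)N(d,1)$ whose mirror regions are not reproduced by any sequence of $(1/2,\gamma')$-valid methods under Assumption 1.*

The minimum exceeds $\gamma$. For $\gamma=0.1$ it is about $0.158$. So adaptation has a price even when the noise is known to be standard normal in the models of interest.

### 6.2 Arbitrary noise

How small must a resampled FDP estimate be before we can act on it at any threshold?

**Theorem 6.2.** *Let $\mathcal G$ be a sign-flipping group, let $T$ be the sample mean, and suppose $K=\lfloor\alpha B\rfloor\ge1$. Consider the condition*
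$$\max_{g\ne\mathrm{id}}R_g(t)\le c_mR(t). \tag{3}$$

*(i) Let $c_m=\gamma m^{-1/K}$. Under Assumption 2, with probability at least $1-\alpha$, we have $V(t)\le\gamma R(t)$ for every $t$ satisfying (3).*

*(ii) Let $c_m\to0$ and $c_mm^{1/K}\to\infty$. There are $K+1$ models, each with a threshold $t_\theta$ that satisfies (3) with probability tending to 1, such that no sequence of $(\alpha,\gamma)$-valid methods reproduces the regions $\{T>t_\theta\}$. This holds for every $\gamma<1$.*

Thus the critical order is $m^{-1/K}$, and the simple rule in part (i) attains it. With two transformations and $\alpha=1/2$, the order is $1/m$. Then essentially no reflected statistic may exceed the threshold, just as for familywise error control.

### 6.3 Log-concave noise

Let $T_j=\mu I_j+\sigma e_j$, with all $I_j$ and $e_j$ independent. Here $I_j$ is Bernoulli$(m^{-\beta})$ with $\beta\in(0,1)$. The $e_j$ have a fixed symmetric log-concave density that is positive on $\mathbb R$. The scale $\sigma=\sigma_m>0$ is arbitrary. Let $\mu$ be $\psi$ times the upper $m^{-\beta}$-quantile of $\sigma e_j$, where $\psi>1$.

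A sequence of methods *recovers* the signals if $|\mathcal R\triangle\{j:I_j=1\}|=o_{\mathbb P}(m^{1-\beta})$. It *achieves* $(\beta,\psi)$ if it does so for every such density and every sequence $\sigma_m$. An oracle threshold recovers the signals for every $\psi>1$. For generalized Gaussian noise, so does the Barber–Candès procedure with a slowly vanishing level (Arias-Castro and Chen, 2017).

**Theorem 6.3.** *Consider sequences of $(1/2,\gamma)$-valid methods under Assumption 1.*

*(i) For every such sequence there is a $\beta_0\in(0,1]$ such that all pairs it achieves satisfy*
$$\psi\ \ge\ \max\{\beta/\beta_0,\ \beta_0/\beta\}. \tag{4}$$

*(ii) For every $\beta_0\in(0,1]$, one such sequence achieves all pairs satisfying (4) strictly.*

Every valid method therefore commits to a sparsity exponent $\beta_0$. If the true exponent differs by some factor, the signals must be stronger by that same factor.

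The method in part (ii) is an envelope method in the sense of Hemerik et al. (2019, 2024), with a particular shape. For $m\ge3$, write $\ell=\log m$, and let $x_{(k)}$ be the $k$-th largest entry of a vector $x$. Put
$$h_k=\max\Big\{1,\frac{\log(m/k)}{\beta_0\ell}\Big\},\qquad S(x)=\max_k\frac{x_{(k)}\vee0}{h_k},\qquad t_k=(1+\ell^{-1/2})\,h_k\,S(-T), \tag{5}$$
where $T=(T_1,\dots,T_m)$. Let $\hat k$ be the largest $k\le m$ with $k-1\le\gamma R(t_k)/\ell$. The method rejects $\{j:T_j>t_{\hat k}\}$.

## 7 Discussion

Symmetry and invariance give dependence-free bounds at a fixed threshold, but they support only a limited choice among thresholds. For count rules, the available budget is exactly $\lfloor\alpha B\rfloor$ prespecified ranks. For general methods, the limit is the index $\Gamma$. The restriction is severe for small groups and weakens as the group grows.

When most hypotheses are expected to be rejected, a single well-chosen rank loses little. When the number of discoveries is unknown, one needs more transformations, prior knowledge of the noise, or a dependence assumption.

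Our results have limitations. The power statements are asymptotic in $m$, and the boundary case $\Gamma=\gamma$ is not decided. The lower bounds in Section 4 use dependent distributions with finite support. They concern methods that are valid under the full nonparametric assumptions, and they do not settle what is possible when validity is required only for normal data. Theorem 3.1 shows that the mirror method fails even there.

## Appendix A: Proofs of results

We write $\phi$ and $\bar\Phi$ for the standard normal density and survival function. For a set $D$, we write $\#(D)$ for the number of observed statistics or columns in $D$.

### A.1 Proof of Theorem 3.1

We arrange the true hypotheses in tiers of decreasing height and rapidly increasing size. The false hypotheses let the method pass a tier only when a later tier has an unusually large positive value.

*Step 1: the underlying variables.* Fix $p,\delta\in(0,1)$ and an integer $J$. Tier $k\in\{1,\dots,J\}$ consists of variables $Z_{k,1},\dots,Z_{k,N_k}$, with maximum $M_k$. There is one further variable $Z_0$. All these variables are independent and standard normal. Define $h_k$ by $N_k\bar\Phi(h_k)=p$, and choose $h_{J+1}>0$ with $\mathbb P(|Z_0+1|\ge h_{J+1})\le\delta$.

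We choose $\eta_k\in(0,1)$ and $N_k$ for $k=J,J-1,\dots,1$, in that order. First take $\eta_k$ so small that, with probability at least $1-\delta$,

(a) $|M_l-h_l|>\eta_k$ for all tiers $l>k$.

Then take $N_k$ so large that $h_k>2h_{k+1}+2$ and, with probability at least $1-\delta$, both

(b) $\max_i|Z_{k,i}|<h_k+\eta_k$, and

(c) $|\{i:Z_{k,i}<-(h_k-\eta_k)\}|>\gamma\big(1+|\{i:Z_{k,i}>h_k-\eta_k\}|\big)$.

This is possible because $N_k\bar\Phi(h_k+\eta_k)\to0$ and $N_k\bar\Phi(h_k-\eta_k)\to\infty$ as $N_k\to\infty$. The two counts in (c) are binomial with the same diverging mean, and $\gamma<1$.

*Step 2: the statistics.* The true hypotheses have as statistics $c_k$ copies of each $Z_{k,i}$. For all $k<l$ and $i\le N_l$, we add $d_k$ copies of
$$Z_{l,i}+h_k-h_l .$$
These have positive means. We call them the *shields for tier $k$*.

Let $S_k$ be the total number of null statistics in tiers $1,\dots,k-1$ and of shields for those tiers. Choose positive integers $c_1,d_1,c_2,d_2,\dots$ successively, so that
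$$c_k\ge S_k/\varepsilon,\qquad \gamma d_k\ge\sum_{i\le k}c_iN_i .$$
Finally, add enough copies of $Z_0+1$ to make the fraction of true hypotheses at most $\varepsilon$.

*Step 3: a likely event.* Call tier $k$ *active* if $M_k>h_k$. This has probability at least $1-e^{-p}\ge p/2$. The probability that tier $k$ is active and also has a value below $-h_k$ is at most $p^2$.

Let $E$ be the event that all of the following hold:

- conditions (a)–(c) hold for all $k$, and $|Z_0+1|<h_{J+1}$;
- some tier is active;
- the active tier with the largest index, $r$ say, has no value below $-h_r$.

Since the tiers are independent,
$$\mathbb P(E)\ge1-(2J+1)\delta-e^{-pJ}-2p .$$
Choosing $p$, $J$ and $\delta$ in turn, we make this exceed $1-\varepsilon/2$.

*Step 4: the threshold on $E$.* Put $t_0=h_r-\eta_r$. On $E$ we have the following.

- All shields are positive, by (b) and $h_k>2h_{k+1}+2$.
- The tiers $l>r$ and the copies of $Z_0+1$ have absolute values below $t_0$.
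- For $k\ge r$, all tiers $l>k$ are inactive. By (a), all shields for tier $k$ lie below $h_k-\eta_k\le t_0$.
- For $k<r$, condition (a) gives $M_r>h_r+\eta_k$. Hence at least $d_k$ shields exceed $h_k+\eta_k$.

Let $t\ge h_r$ with $R^-(t)>0$. The statistics below $-t$ belong to tiers with index less than $r$. Let $k$ be the largest such index. Then $t<h_k+\eta_k$, so
$$R^-(t)\le\sum_{i\le k}c_iN_i\le\gamma d_k\le\gamma R(t).$$
Therefore $s^+\le h_r$, and the $c_r$ copies of $M_r$ are rejected.

At $t_0$, we use $S_r\le c_r$ and (c) to obtain
$$0<\gamma R(t_0)\le\gamma c_r\big(1+|\{i:Z_{r,i}>t_0\}|\big)<R^-(t_0).$$
Therefore $s^+\ge t_0$, and at most $S_r\le\varepsilon c_r$ false hypotheses are rejected. Hence $FDP\ge1/(1+\varepsilon)>1-\varepsilon$ on $E$.

*Step 5: positive correlations.* So far all correlations are 0 or 1. Replace $T_j$ by
$$\mu_j+\sqrt{1-2\tau^2}\,(T_j-\mu_j)+\tau(W_0+W_j),$$
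with new independent standard normal variables $W_0,\dots,W_m$. The new covariance matrix is nonsingular, with unit diagonal and positive entries.

The bounds on $s^+$ and on the FDP in Step 4 depend only on the positions of the statistics relative to the finitely many levels $\pm h_k$ and $\pm(h_k\pm\eta_k)$. As $\tau\to0$, the probability that any position changes tends to 0. Take $\tau$ such that it is below $\varepsilon/2$. ∎

### A.2 Proof of Theorem 4.1

*Part (i).* Along a subsequence, there are fixed $\theta,\theta'$ and $\eta>0$ such that $\omega(\theta,\theta')$ and $\omega(\theta',\theta)$ are both at least $\gamma+\eta$.

Put $w=\omega(\theta,\theta')a_\theta$. Taking $s=\infty$ and $s=t_\theta$ in the definition of $\omega$ shows that $w\le a_\theta$ and $w\le Q_{\theta'}(-\infty,-t_\theta)$. Let $P_1$ be the leftmost part of mass $w$ of $Q_\theta$ restricted to $A_\theta$. Let $P_2$ be the leftmost part of mass $w$ of $Q_{\theta'}$. For $s\ge t_\theta$,
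$$P_1(s,\infty)=\big(w-Q_\theta(t_\theta,s]\big)\vee0\ \le\ w\wedge Q_{\theta'}(-\infty,-s)=P_2(-\infty,-s).$$
So a quantile coupling pairs $x$ from $P_1$ with $y$ from $P_2$ in such a way that $x+y\le0$.

Do the same with the two models exchanged. For each law, the two parts that have been used lie on opposite half-lines. We can thus couple the remaining masses arbitrarily and obtain a coupling of $Q_\theta$ and $Q_{\theta'}$.

Draw $m$ independent pairs $(x_j,y_j)$ from this coupling, and put $\mathcal N=\{j:x_j+y_j\le0\}$. Then
$$\mathbb P(x_j\in A_\theta,\ j\in\mathcal N)\ge(\gamma+\eta)a_\theta ,$$
and likewise for $y_j$ and $\theta'$. Suppose a sequence of methods reproduces both regions. By Chebyshev's inequality for binomial counts, its FDP relative to $\mathcal N$ exceeds $\gamma$ with probability tending to 1, both on the input $x$ and on the input $y$.

Now fix $(x,y)$, and let $T$ equal $x$ or $y$ with probability $1/2$ each. This vector is symmetric about its mean $(x+y)/2$, and its set of true hypotheses is $\mathcal N$. Validity implies that the error probabilities on the inputs $x$ and $y$ sum to at most 1. Averaging over $(x,y)$ gives a contradiction.

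*Part (ii).* Choose $\eta>0$ such that $\Gamma+3\eta\le\gamma(1-\eta)$ for all large $m$. For the other $m$, reject nothing. For each ordered pair of models, choose $s_{\theta\theta'}\in[t_\theta,\infty]$ with
$$Q_\theta(t_\theta,s_{\theta\theta'}]+Q_{\theta'}(-\infty,-s_{\theta\theta'})\le\{\omega(\theta,\theta')+\eta\}a_\theta .$$
Call $\theta$ *certified* if $\#(A_\theta)\ge(1-\eta)ma_\theta$ and, for every $\theta'$,
$$\#(t_\theta,s_{\theta\theta'}]\le mQ_\theta(t_\theta,s_{\theta\theta'}]+\eta ma_\theta,$$
$$\#(-\infty,-s_{\theta'\theta})\le mQ_\theta(-\infty,-s_{\theta'\theta})+\eta ma_{\theta'} .$$
The method rejects $\{j:T_j\in A_{\hat\theta}\}$ if $\hat\theta$ is certified, and nothing otherwise.

In model $\theta$, the three counts have variances at most $ma_\theta$, $ma_\theta$ and $(1+\eta)ma_{\theta'}$. By Chebyshev's inequality, $\theta$ is certified with probability tending to 1. So the regions are reproduced.

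For validity, fix $\mathcal N$ and means $\mu_j\le0$ for $j\in\mathcal N$. Call $e\in\mathbb R^{\mathcal N}$ *bad* if the null statistics $\mu_j+e_j$ can be completed to a data vector for which some certified $\theta$ has $V(t_\theta)>\gamma R(t_\theta)$.

Suppose that $e$ and $-e$ are both bad, with models $\theta$ and $\theta'$. After exchanging their roles if necessary, $\omega(\theta,\theta')\le\Gamma$. Since $\mu_j\le0$, the inequality $\mu_j+e_j>s_{\theta\theta'}$ implies $\mu_j-e_j<-s_{\theta\theta'}$. We count the null statistics in $(t_\theta,s_{\theta\theta'}]$ using the first data vector, and those above $s_{\theta\theta'}$ using the second. For the first data vector this gives
$$V(t_\theta)\le(\Gamma+3\eta)ma_\theta\le\gamma(1-\eta)ma_\theta\le\gamma R(t_\theta),$$
a contradiction.

So $e$ and $-e$ are never both bad. By Assumption 1, the null noise is bad with probability at most $1/2$. An error of the method implies that it is bad. ∎

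### A.3 Proof of Theorem 4.2

*Part (i).* Along a subsequence, there are a fixed configuration $c$ and an $\eta>0$ with $\omega_l(c)\ge\gamma+\eta$ for all $l$. Put $\kappa=\int q_c\,d\nu$. We construct a set $\mathcal N$ and datasets $X^1,\dots,X^L$, treating the indices $j$ independently.

- With probability $\kappa$, put $j$ in $\mathcal N$. Draw $\xi_j$ with density $q_c/\kappa$, and set $X_j^l=g_l\xi_j$ for all $l$.
- Otherwise, draw $Y_j^l$ with density $\{q_{\theta_l}(g_l\,\cdot)-q_c\}/(1-\kappa)$, and set $X_j^l=g_lY_j^l$.

Since $\nu$ is invariant, the columns of $X^l$ are i.i.d. with law $Q_{\theta_l}$. Moreover,
$$\mathbb P(X_j^l\in A_{\theta_l},\ j\in\mathcal N)=\omega_l(c)\,a_{\theta_l}.$$
Let $E_l$ be the event that the method, applied to $X^l$, has an FDP above $\gamma$ relative to $\mathcal N$. If the regions are reproduced, then $\mathbb P(E_l)\to1$ for every $l$.

Now fix a realization of this construction, and define a data distribution as follows. Draw $g$ uniformly from $\mathcal G$. The columns $j\in\mathcal N$ are $g\xi_j$. The other columns are those of $X^l$ if $g=g_l$, and those of $X^1$ if $g\notin\{g_1,\dots,g_L\}$.

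This distribution satisfies Assumption 2, and the dataset equals $X^l$ when $g=g_l$. Validity therefore gives
$$\frac1B\sum_{l=1}^L\mathbb P(E_l\mid\text{realization})\le\alpha .$$
Averaging over realizations and letting $m\to\infty$ yields $L/B\le\alpha$. This contradicts the definition of $L$.

The conclusion is unchanged if false hypotheses are required to have positive means. On an independent event of arbitrarily small probability, replace the columns outside $\mathcal N$ by constants that make all their means equal to 1.

*Part (ii).* Choose $\eta>0$ such that $\Gamma+\eta\le\gamma(1-\eta)$ for all large $m$. For the other $m$, reject nothing.

For each configuration $c$, choose an index $k=k(c)$ with $\omega_k(c)\le\Gamma$, and write $b_c=a_{\theta_k}$. Partition $\mathbb R^n$ into Borel sets $C_1,\dots,C_L$ such that $q_c(x)=q_{\theta_l}(g_lx)$ on $C_l$. Define
$$D_{c,l}=g_l\big(C_l\cap g_k^{-1}A_{\theta_k}\big).$$
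By the invariance of $\nu$,
$$\sum_{l=1}^LQ_{\theta_l}(D_{c,l})=\omega_k(c)\,b_c\le\Gamma b_c. \tag{6}$$

Call $\theta$ *certified* if $\#(A_\theta)\ge(1-\eta)ma_\theta$ and
$$\#(D_{c,l})\le mQ_\theta(D_{c,l})+\eta mb_c/L \tag{7}$$
for every pair $(c,l)$ with $\theta_l=\theta$. The method rejects $\{j:X_j\in A_{\hat\theta}\}$ if $\hat\theta$ is certified, and nothing otherwise.

In model $\theta$, the count in (7) has variance at most $mb_c$, by (6). So each check (7) fails with probability at most $L^2/(\eta^2mb_c)\to0$. The check on $\#(A_\theta)$ is handled in the same way. The number of checks is fixed, so the regions are reproduced.

For validity, fix $\mathcal N$. Call an array $x=(x_j:j\in\mathcal N)$ *bad* if it can be completed to a dataset in which some certified $\theta$ has
$$|\{j\in\mathcal N:x_j\in A_\theta\}|>\gamma\,\#(A_\theta).$$
Badness is measurable, since it depends on finitely many set memberships.

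Suppose that $g_1x,\dots,g_Lx$ are bad for distinct $g_1,\dots,g_L$, with models $\theta_1,\dots,\theta_L$. These pairs form a configuration $c$. Let $k=k(c)$, and let $\#_l$ denote counts in the $l$-th completed dataset. By (6) and (7),
$$\begin{aligned}
|\{j\in\mathcal N:g_kx_j\in A_{\theta_k}\}|
&=\sum_{l=1}^L|\{j\in\mathcal N:g_lx_j\in D_{c,l}\}|
\le\sum_{l=1}^L\#_l(D_{c,l})\\
&\le(\Gamma+\eta)mb_c\le\gamma(1-\eta)mb_c\le\gamma\,\#_k(A_{\theta_k}).
\end{aligned}$$
This contradicts the choice of the $k$-th dataset.

Hence, for every $x$, at most $L-1$ elements $g$ make $gx$ bad. Under Assumption 2,
$$\mathbb P(FDP>\gamma)\le\mathbb P(X_{\mathcal N}\text{ is bad})=\frac1B\sum_{g\in\mathcal G}\mathbb P(gX_{\mathcal N}\text{ is bad})\le\frac{L-1}B\le\alpha .\qquad∎$$

### A.4 Proof of Corollary 4.3

Parts (i) follow by restricting to a finite subfamily.

For parts (ii), note that $a_\theta$ is continuous, and hence bounded away from 0. Apply the methods above to finite nets $\Theta_m\subset\Theta$ with mesh tending to 0. The index of each net is at most $\Gamma$. So one tolerance $\eta$ works for all $m$, and validity holds for any choice of $\hat\theta\in\Theta_m$.

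Following Yatracos (1985), let $\hat\theta\in\Theta_m$ minimize the largest difference between observed frequencies and model probabilities over the sets $\{q_{\theta'}>q_{\theta''}\}$, with $\theta',\theta''\in\Theta_m$.

Fix the true $\theta$. Consider these sets, the sets used for certification, and the sets $A_\theta\triangle A_{\theta'}$ with $\theta'\in\Theta_m$. Their number is polynomial in $|\Theta_m|$. Let the nets grow so slowly that this number is $o(m)$. By Chebyshev's inequality and a union bound, the observed frequencies then converge in probability to their $Q_\theta$-probabilities, uniformly over these sets.

Take $\theta_m\in\Theta_m$ with $\theta_m\to\theta$. The total variation distance between $Q_{\hat\theta}$ and $Q_{\theta_m}$ is at most twice the value of the criterion at $\theta_m$, which tends to 0 in probability. Hence $Q_{\hat\theta}\to Q_\theta$ in total variation, in probability. It follows that $\hat\theta$ is certified with probability tending to 1. Compactness and injectivity give $\hat\theta\to\theta$ in probability, so $\#(A_\theta\triangle A_{\hat\theta})=o_{\mathbb P}(m)$. ∎

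### A.5 Proof of Theorem 5.1

*Part (i).* We first use the classical greedy duality between packing and piercing intervals. Process the triples in increasing order of $u$. If $[v,u]$ contains fewer than $a$ marks, place the missing marks at the integer $u$. In the end, each interval contains at least its $a$ marks.

Take the largest marked integer, and the last triple that placed a mark there. Its interval $[v,u]$ contains exactly $a$ marks. Repeat this with the largest marked integer below $v$, and so on. We obtain disjoint intervals that contain all marks, each containing exactly its $a$. So there are at most $W$ marks.

Fix the null columns $x$, and put $V_g(t)=|\{j\in\mathcal N:T(gx_j)>t\}|$. Call $g$ *bad* if, for some triple and some $t$,
$$V_g(t)>u\quad\text{and}\quad|\{h\in\mathcal G:V_h(t)>v\}|\le a .$$
A false assertion implies that the identity is bad.

Go through the marks in any order. A mark at $k$ selects, among the group elements not yet selected, an element $h$ that maximizes the $(k+1)$-th largest of the values $T(hx_j)$, $j\in\mathcal N$. This order statistic is $-\infty$ if $k\ge|\mathcal N|$. We stop if no elements remain.

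Suppose a bad $g$ is never selected. For $k\in[v,u]$, its $(k+1)$-th largest value exceeds $t$. Each mark in $[v,u]$ therefore selects a new element $h\ne g$ with $V_h(t)>k\ge v$. Together with $g$, this gives at least $a+1$ such elements, a contradiction. So at most $W$ elements are bad.

An element $g$ is bad for $x$ if and only if the identity is bad for $gx$. By Assumption 2, the identity is bad with probability at most $W/B$.

Under Assumption 1, apply this argument to $e_j=T_j-\mu_j$, $j\in\mathcal N$, with the group $\{\pm1\}$. We have $V(t)\le|\{j\in\mathcal N:e_j>t\}|$ and $|\{j\in\mathcal N:-e_j>t\}|\le R^-(t)$. So a false assertion again implies that the identity is bad.

*Part (ii).* Take triples $(a_l,v_l,u_l)$ with $u_l<v_{l+1}$ and $\sum a_l=W$. Choose disjoint sets $\mathcal G_l\subseteq\mathcal G$ with $|\mathcal G_l|\le a_l$ and total size $\min(W,B)$. Choose numbers $1\ge s_1>s_2>\dots>\max(0,1-2/n)$.

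Let $\mathbf 1$ be the vector of ones. Build an array $x$ with $u_l+1$ columns equal to $s_lg^{-1}\mathbf 1$, for each $l$ and each $g\in\mathcal G_l$. All remaining columns are zero. Let all hypotheses be true, and let the data be $gx$ with $g$ uniform on $\mathcal G$.

For $t$ just below $s_l$, the array $hx$ has $u_k+1$ column means above $t$ if $h\in\mathcal G_k$ with $k\le l$, and none otherwise. For $k<l$ we have $u_k+1\le v_l$. So if $g\in\mathcal G_l$, fewer than $a_l$ non-identity transformations have a count above $v_l$, while $V(t)=u_l+1$. A false assertion thus has probability at least $\min(W,B)/B$, and part (i) gives equality. ∎

### A.6 Proof of Corollary 6.1

For $Q=\pi N(0,1)+(1-\pi)N(d,1)$ with $d>0$, the ratio $Q(-\infty,-t)/Q(t,\infty)$ decreases in $t$, by log-concavity of $\bar\Phi$. If $d\to0$ and $dt\to c>0$, then $\bar\Phi(t\mp d)/\bar\Phi(t)\to e^{\pm c}$. The ratio then tends to $e^{-2c}$ for $\pi=0$, and to $e^{-c}$ for $\pi=1/2$.

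Take model 1 with $\pi=0$ and $d=d_1$, and model 2 with $\pi=1/2$ and $d=d_2$. As $d_i\to0$, their mirror thresholds satisfy $e^{-d_1t_1}\to\sqrt\gamma$ and $e^{-d_2t_2}\to\gamma$. For small $d_i$ we have $q_i\ge\phi$ on $(t_i,\infty)$.

In general, $\omega(\theta,\theta')a_\theta\ge\int_{t_\theta}^\infty q_\theta(x)\wedge q_{\theta'}(-x)\,dx$. For $x>0$ we have $q_2(-x)\ge\phi(x)/2$ and $q_1(-x)=\phi(x+d_1)\le\phi(x)$. Therefore
$$\omega(1,2)\ge\frac{\bar\Phi(t_1)}{2\bar\Phi(t_1-d_1)},\qquad \omega(2,1)\ge\frac{2\bar\Phi(t_2+d_1)}{\bar\Phi(t_2)+\bar\Phi(t_2-d_2)} .$$
Let $d_1\to0$ and then $d_2\to0$. The bounds tend to $\sqrt\gamma/2$ and $2\gamma/(1+\gamma)$. So $\Gamma>\gamma'$ for some fixed $d_1$ and $d_2$, and Theorem 4.1(i) applies. ∎

### A.7 Proof of Theorem 6.2

*Part (i).* Use the count rule with triples $(1,\lfloor c_mr\rfloor,\lfloor\gamma r\rfloor)$, $1\le r\le m$. If $\lfloor\gamma r\rfloor<\lfloor c_mr'\rfloor$, then $\gamma r<c_mr'$, so $r'>m^{1/K}r$. Hence there cannot be $K+1$ disjoint intervals, and $W\le K\le\alpha B$. Apply Theorem 5.1(i), using the triple with $r=R(t)$.

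*Part (ii).* Put $L=K+1$, $\rho=c_m/2$ and $\varepsilon_l=\rho^{L-l}/(2B)$. We may assume $\rho\le1/2$. Note that $m\varepsilon_1\to\infty$. Let $x_l=s_l\mathbf 1$, with $1\ge s_1>\dots>s_L>\max(0,1-2/n)$.

The law $Q_l$ gives mass $\varepsilon_l$ to $x_l$. For each $k\ne l$ and $g\in\mathcal G$, it gives mass $\varepsilon_k$ to $gx_k$. These masses sum to at most 1, and the rest is placed at 0. Thus $Q_l$ consists of a signal at $x_l$ and invariant noise.

Take $t_l$ just below $s_l$. The region $\{T>t_l\}$ has mass $a_l=\sum_{k\le l}\varepsilon_k$. For $g\ne\mathrm{id}$,
$$Q_l\{x:T(gx)>t_l\}=\sum_{k<l}\varepsilon_k\le\rho a_l .$$
The expected counts are either zero or divergent, so (3) holds with probability tending to 1.

Choose any distinct $g_1,\dots,g_L$, and consider the configuration $c$ with pairs $(l,g_l)$. Let $\nu$ be counting measure on the union of the orbits of $0,x_1,\dots,x_L$. For all $k$ and $l$, the point $g_lg_k^{-1}x_k$ has $Q_l$-mass $\varepsilon_k$. Hence $q_c(g_k^{-1}x_k)=\varepsilon_k$, and
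$$\omega_k(c)\ge\varepsilon_k/a_k\ge1-\rho .$$
So $\Gamma\to1$, and Theorem 4.2(i) applies. ∎

### A.8 Proof of Theorem 6.3

*Part (i).* Suppose that $(\beta_1,\psi_1)$ and $(\beta_2,\psi_2)$ are both achieved, and that $\psi_1\psi_2<\beta_1/\beta_2$. Choose $p>1$ with $\psi_1\psi_2<(\beta_1/\beta_2)^{1-1/p}$. We can then choose $c$ with
$$\psi_1\beta_1^{1/p-1}<c<\beta_2^{1/p-1}/\psi_2. \tag{8}$$
Write $\ell=\log m$. In model 1, let the noise density be proportional to $\exp(-\ell|x|^p)$. In model 2, let it be proportional to $\exp(-\ell|x|/c)$. Both are rescalings of fixed log-concave densities, with scales tending to 0. At a fixed $s>0$, their upper tail probabilities are $m^{-s^p+o(1)}$ and $m^{-s/c+o(1)}$.

The signal means converge to $b_1=\psi_1\beta_1^{1/p}$ and $b_2=\psi_2c\beta_2$. By (8), we can choose $\eta>0$ with
$$(b_1+\eta)/c<\beta_1,\qquad(b_2+\eta)^p<\beta_2, \tag{9}$$
and with $t_i:=b_i-\eta>b_i/\psi_i$ for $i=1,2$.

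In model $i$, the noise exceeds $t_i$ with probability $o(m^{-\beta_i})$. A signal lies in $(t_i,b_i+\eta]$ with probability tending to 1. So $a_i\sim m^{-\beta_i}$, and recovering the signals implies reproducing the region $(t_i,\infty)$.

Now consider the infimum that defines $\omega(i,i')$ for $i'\ne i$. For $s>b_i+\eta$, its first term is at least $(1-o(1))a_i$. For $s\le b_i+\eta$, its second term exceeds $a_i$ for large $m$, by (9). Thus $\Gamma\to1$, which contradicts Theorem 4.1(i).

Hence any two achieved pairs satisfy $\beta_1/\psi_1\le\beta_2\psi_2$. Let $\beta_0$ be the supremum of $\beta/\psi$ over the achieved pairs, or 1 if there are none. Then $\beta/\psi\le\beta_0\le\beta\psi$ for every achieved pair, which is (4).

*Part (ii), validity.* We may assume $\mathcal N\neq\emptyset$. Let $\zeta=(T_j-\mu_j:j\in\mathcal N)$. By Assumption 1, $S(\zeta)\le S(-\zeta)$ with probability at least $1/2$. The function $S$ does not decrease when entries are increased or added. On this event, therefore,
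$$S(T_{\mathcal N})\le S(\zeta)\le S(-\zeta)\le S(-T).$$
Whenever
$$S(T_{\mathcal N})\le(1+\ell^{-1/2})S(-T), \tag{10}$$
we have $V(t_k)\le k-1$ for all $k$. The FDP of the method is then at most $\gamma/\ell\le\gamma$.

*Part (ii), recovery.* The method is scale invariant, so take $\sigma=1$. Let $\bar F$ be the survival function of $e_j$, and define $U$ by $\bar F(U(s))=e^{-s}/2$ for $s\ge0$. Since $\bar F$ is log-concave and positive, $U$ is concave, increasing and unbounded, with $U(0)=0$. Hence
$$U(s)\le U(s')\max(1,s/s')\qquad(s,s'>0). \tag{11}$$

Put $\ell_0=\beta_0\ell$ and $\lambda=\log\ell$. For $m$ independent uniform variables and $u\in(0,1)$, the probability that the $k$-th smallest is at most $uk/m$ for some $k$ equals $u$ (Simes, 1986). Apply this with $u=1/(2\ell)$ to the variables $\bar F(e_j)$, and to the variables $\bar F(-e_j)$. With probability at least $1-1/\ell$, for all $k$,
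$$(\pm e)_{(k)}\le U\big(\log(m/k)+\lambda\big)\le(1+\lambda/\ell_0)\,h_k\,U(\ell_0).$$
Since $-T\le-e$, and $T_j=e_j$ on $\mathcal N$, both $S(-T)$ and $S(T_{\mathcal N})$ are then at most $(1+\lambda/\ell_0)U(\ell_0)$.

For a lower bound, take $k_0=\lceil m^{1-\beta_0}\rceil$, so that $h_{k_0}=1$. The number of true hypotheses with $-T_j>U(\ell_0-\lambda)$ is binomial, with mean $(1-m^{-\beta})m^{1-\beta_0}\ell/2$. It exceeds $k_0$ with probability tending to 1. In that case
$$S(-T)\ge U(\ell_0-\lambda)\ge(1-\lambda/\ell_0)U(\ell_0).$$
Because $\lambda/\ell_0=o(\ell^{-1/2})$, inequality (10) holds with probability tending to 1. So the FDP tends to 0 in probability.

Finally, take $k_1=\lceil m^{1-\beta}/\ell^2\rceil$, so that $h_{k_1}\to\max(1,\beta/\beta_0)$. By (11), with probability tending to 1,
$$t_{k_1}\le(1+o(1))\,U(\ell_0)\max(1,\beta/\beta_0)\le(1+o(1))\,U(\beta\ell)\max\{\beta/\beta_0,\beta_0/\beta\}.$$
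Also $\mu=\psi U(\beta\ell-\log2)\sim\psi U(\beta\ell)\to\infty$. If (4) holds strictly, there is thus a $\delta>0$ such that $t_{k_1}\le(1-\delta)\mu$ with probability tending to 1.

All but $o_{\mathbb P}(m^{1-\beta})$ signals exceed $(1-\delta)\mu$. Hence, with probability tending to 1, we have $k_1-1\le\gamma R(t_{k_1})/\ell$, so that $\hat k\ge k_1$ and $t_{\hat k}\le t_{k_1}$. The method therefore misses $o_{\mathbb P}(m^{1-\beta})$ signals. Together with the vanishing FDP, this proves recovery. ∎
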